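\documentclass[11pt]{article}

\usepackage[margin=1.25in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\pa}{\partial}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\va}{\varepsilon}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Sharp Sobolev inequalities involving the inscribed curvature of the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on every smooth bounded domain of $\R^n$, $n\ge 3$, the Sobolev inequality with the sharp half space constant holds with no remainder, once the boundary term is weighted by the curvature of the largest inscribed tangent ball. The inequality is M\"obius invariant, and equality occurs only on balls. We extend it to submanifolds with boundary in any codimension and to domains in Cartan--Hadamard manifolds. This gives explicit constants in the inequalities of Y.Y. Li and M. Zhu.
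\end{abstract}

\section{Introduction}

Let $n\ge 3$ and $2^*=2n/(n-2)$. Aubin \cite{Aubin} and Talenti \cite{Talenti} found the best constant $S$ in the inequality $\|u\|^2_{L^{2^*}(\R^n)}\le S\|\nabla u\|^2_{L^2(\R^n)}$, namely
$$
S^{-1}=\frac{n(n-2)}{4}\,|\Sp^n|^{2/n}.
$$
It is attained by the bubbles $c\,(t^2+|x-p|^2)^{-(n-2)/2}$. On a half space, for functions that need not vanish on the boundary, the best constant is $2^{2/n}S$.

Li--Zhu \cite{LZ98} showed that this constant persists on every smooth compact Riemannian manifold $(M^n,g)$ with boundary: for some $A=A(M,g)$,
\be\label{eq:LZ}
\|u\|^2_{L^{2^*}(M)}\le 2^{2/n}S\int_M|\nabla u|^2+A\Big(\int_M u^2+\int_{\pa M}u^2\Big),\qquad u\in H^1(M).
\ee
They also gave a condition, satisfied by Euclidean domains, under which $\int_M u^2$ can be omitted. For such domains this had been proved by Br\'ezis--Lieb \cite{BL85} on the ball and by Adimurthi--Yadava \cite{AY} when $n\ge5$. Under the same condition and for $n\ge 7$, Tang--Xiong--Zhou \cite{TXZ} identified the leading part of the boundary term:
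\be\label{eq:TXZ}
\|u\|^2_{L^{2^*}(M)}\le 2^{2/n}S\Big(\int_M|\nabla u|^2+\frac{n-2}{2}\int_{\pa M}h_g u^2\Big)+A_1\|u\|^2_{L^{2(n-1)/n}(\pa M)}.
\ee
Here $h_g$ is the mean curvature, normalized to be $1$ on the boundary of the unit ball.

The proofs of \eqref{eq:LZ} and \eqref{eq:TXZ} are by contradiction, and they give no bound for $A$ or $A_1$. Moreover, the remainder in \eqref{eq:TXZ} cannot be dropped. By Escobar's solution of the Yamabe problem with boundary \cite{Escobar}, \eqref{eq:TXZ} with $A_1=0$ fails on every smooth bounded Euclidean domain other than a ball. In particular it fails on spherical shells, where all principal curvatures equal $h_g$. So even the largest principal curvature cannot give an inequality free of remainders.

In this paper we find a boundary curvature that does. Let $M\subset\R^N$ be a smooth compact $n$-dimensional submanifold with nonempty boundary and outer unit conormal $\nu$. Define
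\be\label{eq:kappa}
\kappa(x)=\sup_{y\in\pa M\setminus\{x\}}\frac{2\la x-y,\nu(x)\ra}{|x-y|^2},\qquad x\in\pa M.
\ee
This function is bounded and lower semicontinuous, and $\kappa\ge h_g$. If $M$ is a domain in $\R^n$, then $1/\kappa(x)$ is the radius of the largest ball in $M$ tangent to $\pa M$ at $x$. This \emph{inscribed curvature} is familiar from Andrews' work \cite{Andrews} on mean curvature flow. Our results are the following.

\begin{theorem}\label{thm:domain}
Let $\Omega\subset\R^n$, $n\ge3$, be a smooth bounded domain. Then for all $u\in H^1(\Omega)$,
\be\label{eq:main}
\|u\|^2_{L^{2^*}(\Omega)}\le 2^{2/n}S\Big(\int_\Omega|\nabla u|^2+\frac{n-2}{2}\int_{\pa\Omega}\kappa\, u^2\Big).
\ee
Equality holds for some $u\not\equiv0$ if and only if $\Omega$ is a ball.
\end{theorem}

Let $\beta(\Omega)$ be the least constant that can replace $\kappa$ in \eqref{eq:main}. Up to normalization, it is the best second constant in the inequality of Br\'ezis--Lieb and Li--Zhu. Let $r(\Omega)=1/\sup\kappa$ be the radius in the uniform interior ball condition.

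\begin{corollary}\label{cor:second}
For every smooth bounded domain $\Omega\subset\R^n$, $n\ge3$,
$$
\max_{\pa\Omega}h_g\le\beta(\Omega)\le\frac1{r(\Omega)}.
$$
If $\Omega$ is convex, then $\beta(\Omega)\le(n-1)\max h_g$. If in addition the maximum of all principal curvatures is attained at an umbilic point, then $\beta(\Omega)=\max h_g$.
\end{corollary}

For instance, the spheroid with semiaxes $b,1,\dots,1$, where $b\ge1$, has $\beta=b$.

\begin{theorem}\label{thm:sub}
Let $M\subset\R^N$ be a smooth compact connected submanifold of dimension $n\ge3$ with nonempty boundary. Let $\vec H$ be its normalized mean curvature vector. Then for all $u\in H^1(M)$,
\be\label{eq:sub}
\|u\|^2_{L^{2^*}(M)}\le 2^{2/n}S\Big(\int_M|\nabla u|^2+\frac{n(n-2)}4\int_M|\vec H|^2u^2+\frac{n-2}{2}\int_{\pa M}\kappa\, u^2\Big).
\ee
Equality holds for some $u\not\equiv0$ if and only if $M$ is a flat $n$-ball or a cap of a round $n$-sphere. In that case $u$ is the restriction of a bubble.
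\end{theorem}

By Nash's embedding theorem, Theorem \ref{thm:sub} implies \eqref{eq:LZ} on every compact manifold with boundary, with $A$ given explicitly by the embedding. On a free boundary minimal submanifold of the unit ball one has $\vec H=0$ and $\kappa\equiv1$. Thus the sharp inequality of the flat ball holds there unchanged, in any codimension.

\begin{theorem}\label{thm:CH}
Let $\Omega$ be a smooth bounded domain in a Cartan--Hadamard manifold of dimension $n\ge3$, and let $r>0$. Suppose that the principal curvatures of $\pa\Omega$ are at most $1/r$, and that every point of $\pa\Omega$ lies on the boundary of a geodesic ball of radius $r$ contained in $\Omega$. Then for all $u\in H^1(\Omega)$,
$$
\|u\|^2_{L^{2^*}(\Omega)}\le 2^{2/n}S\Big(\int_\Omega|\nabla u|^2+\frac{n-2}{2r}\int_{\pa\Omega}u^2\Big).
$$
\end{theorem}

The constant $2^{2/n}S$ is optimal on each fixed manifold, and balls show that the boundary coefficients cannot be lowered. No bound on volume, diameter or topology, and no lower curvature bound, enters these inequalities. Under M\"obius maps $\kappa$ transforms exactly as $h_g$ does, so \eqref{eq:main} and \eqref{eq:sub} are M\"obius invariant. Note that \eqref{eq:main} does not contain \eqref{eq:TXZ}, which is finer for functions concentrating at a point where $\kappa>h_g$.

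For second constants on closed manifolds we refer to Hebey--Vaugon \cite{HV}, Druet--Hebey \cite{DH} and Li--Ricciardi \cite{LR}. Maggi--Villani \cite{MV} obtained explicit sharp inequalities on Euclidean domains in which the boundary term is the critical trace norm. Outside a convex body, the relative isoperimetric inequality of Choe--Ghomi--Ritor\'e \cite{CGR} gives the constant $2^{2/n}S$ with no boundary term. After an inversion, \eqref{eq:main} recovers this $L^2$ inequality, since there $\kappa\le0$. For submanifolds without boundary, the analogue of \eqref{eq:sub} with constant $S$ was recently proved by Case--Mengesha \cite{CM} in Euclidean space, and by OpenAI \cite{OpenAI} for hypersurfaces of Cartan--Hadamard manifolds; see also \cite{ADNR}. We do not know whether the trace inequalities of Li--Zhu \cite{LZ97} and Jin--Xiong \cite{JX} have a form like \eqref{eq:main}.

We test the second variation at a minimizer with a balanced sphere-valued map. This idea is due to Frank--Lieb \cite{FL}, building on Hersch \cite{Hersch}, and its version in nonpositive curvature is due to \cite{OpenAI}. Applied on $M$ itself it is not sharp, since one coordinate function of the hemisphere violates the Neumann condition. We therefore work on the double of $M$, as Choe \cite{Choe} did for relative isoperimetry. The new point is to place the double in the ideal boundary of a CAT$(-1)$ space. In the Euclidean case, this space consists of two copies of $\Hy^{N+1}$ glued along a convex set with $\pa M$ at infinity. Such convex hulls also underlie the metric of Kulkarni--Pinkall \cite{KP}. The Busemann functions of the glued space give bubbles on the double, and $\kappa$ controls the jump of their normal derivatives.

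In Section 2 we construct these bubbles. In Section 3 we prove the energy estimates on the double, which give a general form of the inequality. Theorems \ref{thm:domain} and \ref{thm:sub} and Corollary \ref{cor:second} are proved in Section 4, and Theorem \ref{thm:CH} in Section 5.

\medskip

{\bf Notations:}
\begin{itemize}
\item $a=(n-2)/2$, and $f^{\pm}=\max\{\pm f,0\}$. Integrals are taken with respect to the Riemannian volume or area unless a measure is shown.
\item $(X,g_X)$ is a Cartan--Hadamard manifold of dimension $N\ge n$, that is, complete, simply connected and of nonpositive sectional curvature. Its distance is $d$. The maps $\log_p=\exp_p^{-1}:X\to T_pX$ are $1$-Lipschitz.
\item $M\subset X$ is a smooth compact connected $n$-dimensional submanifold with nonempty boundary. If $N=n$, then $\vec H=0$.
\end{itemize}

\section{Preliminaries}

Let $Y=X\times(0,\infty)$ with the metric $t^{-2}(g_X+\ud t^2)$. It is complete and simply connected, with sectional curvature at most $-1$. For each geodesic line $\gamma$ of $X$, the set $\gamma\times(0,\infty)$ is a totally geodesic hyperbolic plane. Hence
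\be\label{eq:dist}
\cosh d_Y\big((p,t),(p',t')\big)=\frac{d(p,p')^2+t^2+t'^2}{2tt'}.
\ee
For $y=(p,t)\in Y$ and $x\in X$, put
$$
F_y(x)=\frac{t^2+d(p,x)^2}{2t},\qquad
\Phi_y(x)=\frac{\big(2t\log_px,\ d(p,x)^2-t^2\big)}{t^2+d(p,x)^2}\in T_pX\oplus\R .
$$
We identify $T_pX\oplus\R$ isometrically with $T_yY$ by $v\mapsto tv$. Then $\Phi_y(x)$ is the unit vector at $y$ pointing to the ideal point $(x,0)$. The function $y\mapsto\log F_y(x)$ is a Busemann function of that point, and
\be\label{eq:buse}
\nabla_y\log F_y(x)=-\Phi_y(x),\qquad F_y\le e^{d_Y(y,y')}F_{y'}.
\ee
When $X=\R^N$, $F_y^{-a}$ is a bubble and $\Phi_y$ is an inverse stereographic projection. In general,
\be\label{eq:lip}
|\Phi_y(x)-\Phi_y(x')|^2=\frac{|\log_px-\log_px'|^2}{F_y(x)F_y(x')}\le\frac{d(x,x')^2}{F_y(x)F_y(x')}.
\ee
The Hessian comparison theorem gives $\nabla^2F_y\ge t^{-1}g_X$. In other words, $\varphi=F_y$ satisfies
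\be\label{eq:hess}
\nabla^2\varphi\ge\frac{1+|\nabla\varphi|^2}{2\varphi}\,g_X .
\ee

For $q\in X$, let $\Hy=T_qX\times(0,\infty)$ be the upper half space model of hyperbolic space, with corresponding functions $F^0$, $\Phi^0$. Define $\pi_q:Y\to\Hy$ by $\pi_q(p,t)=(\log_qp,t)$. Then
\be\label{eq:comp}
d_{\Hy}(\pi_qy,\pi_qy')\le d_Y(y,y'),\qquad F^0_{\pi_qy}(\log_qx)\le F_y(x).
\ee
If $y=(q,t)$, then $F^0_{\pi_qy}\circ\log_q=F_y$ and $\Phi^0_{\pi_qy}\circ\log_q=\Phi_y$. In this case $\pi_q$ also maps each geodesic issuing from $y$ to the geodesic of $\Hy$ with the same initial vector.

For a closed convex set $K\subset Y$, let $\pa_\infty K$ be the set of $x\in X$ such that $(x,0)$ lies in the closure of $K$ in $X\times[0,\infty)$. The ray from a point of $K$ to such an ideal point lies in $K$, being a limit of segments in $K$. In this section and the next, $K$ is a closed convex subset of $Y$ and $\kappa$ is \emph{any} bounded Borel function on $\pa M$ such that
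\be\label{eq:H}
\pa M\subset\pa_\infty K\qquad\text{and}\qquad
\pa_\nu F_y(x)\le\kappa(x)F_y(x)\quad\text{for all }x\in\pa M,\ y\in K.
\ee
For $o\in Y$ we define
\be\label{eq:G}
G_o(x)=\inf_{y\in K}e^{d_Y(o,y)}F_y(x),\qquad x\in X.
\ee
If $K$ is a half space of $\Hy^{N+1}$ and $o\notin K$, then outside $\pa_\infty K$ this is the function $F$ associated with the mirror image of $o$.

\begin{lemma}\label{lem:G}
Let $o\in Y$.

(i) We have $G_o\ge F_o$. Equality holds on $\pa_\infty K$, and it holds everywhere if $o\in K$.

(ii) For every $x\in X$ there is a smooth function $\varphi\le G_o$ with $\varphi(x)=G_o(x)$ that satisfies \eqref{eq:hess} at $x$. In particular, $G_o$ is convex and locally Lipschitz.

(iii) For every $x\in\pa M$ there is a smooth function $\varphi\le G_o$ with $\varphi(x)=G_o(x)$ and
$$
\pa_\nu\varphi(x)+\pa_\nu F_o(x)\le2\kappa(x)F_o(x).
$$
\end{lemma}

\begin{proof}
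(i) The inequality follows from \eqref{eq:buse}. If $o\in K$, take $y=o$ in \eqref{eq:G}. If $x\in\pa_\infty K$, let $y=(p,t)$ tend to $(x,0)$ along a ray in $K$. Then $d(p,x)=O(t^2)$, so $F_y(x)\sim t/2$. By \eqref{eq:dist}, $e^{d_Y(o,y)}\sim2F_o(x)/t$. Hence $G_o(x)\le F_o(x)$.

(ii) If $G_o(x)=F_o(x)$, take $\varphi=F_o$. Otherwise $x\notin\pa_\infty K$. Since
\be\label{eq:low}
F_{(p,t)}(x)\ge\max\{t/2,\ d(p,x)\},
\ee
$F_y(x)$ has a positive lower bound for $y\in K$. So the infimum in \eqref{eq:G} is attained at some $y=(p,t)\ne o$. Let $s=d_Y(o,y)$, let $\omega$ be the gradient of $d_Y(o,\cdot)$ at $y$, and let $\theta=\Phi_y(x)$. Take any $y'=\exp_y(\rho v)\in K$ with $\rho>0$ and $|v|=1$. Minimality, the convexity of $K$ and \eqref{eq:buse} give $\la\omega-\theta,v\ra\ge0$.

Write $\pi=\pi_p$ and set $o'=\exp_{\pi y}(-s\theta)\in\Hy$. Since $\pi o=\exp_{\pi y}(-s\omega)$, the hyperbolic law of cosines gives
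$$
\cosh d_{\Hy}(\pi o,\pi y')-\cosh d_{\Hy}(o',\pi y')=\sinh s\,\sinh\rho\,\la\omega-\theta,v\ra\ge0 .
$$
For $y'=y$ the two distances are equal. By \eqref{eq:comp} and \eqref{eq:buse}, for all $x'\in X$ and $y'\in K$,
$$
e^{d_Y(o,y')}F_{y'}(x')\ge e^{d_{\Hy}(o',\pi y')}F^0_{\pi y'}(\log_px')\ge F^0_{o'}(\log_px').
$$
The law of cosines with one ideal vertex reads
$$
F^0_{o'}=F^0_{\pi y}\,\big(\cosh s+\sinh s\,\la\theta,\Phi^0_{\pi y}\ra\big).
$$
Together with \eqref{eq:lip}, this yields
$$
G_o(x')\ge F_y(x')\Big(e^s-\frac{\sinh s}2|\Phi_y(x')-\Phi_y(x)|^2\Big)
\ge e^sF_y(x')-\frac{\sinh s}{2F_y(x)}\,d(x,x')^2=:\varphi(x').
$$
At $x$ we have $\varphi=e^sF_y=G_o$, $\nabla\varphi=e^s\nabla F_y$, and
$$
\nabla^2\varphi\ge\Big(e^s\,\frac{1+|\nabla F_y|^2}{2F_y}-\frac{\sinh s}{F_y}\Big)g_X
=\frac{e^{-s}+e^s|\nabla F_y|^2}{2F_y}\,g_X=\frac{1+|\nabla\varphi|^2}{2\varphi}\,g_X .
$$
The function $G_o$ is upper semicontinuous by \eqref{eq:G}. At every point it has a smooth lower support with positive Hessian. It is therefore continuous and convex, hence locally Lipschitz.

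(iii) Write $\pi=\pi_x$, $\kappa=\kappa(x)$ and $\nu=\nu(x)$. For $z=(\xi,t)\in\Hy$ set
\be\label{eq:psi}
\psi(z)=\kappa F^0_z(0)-\pa_\nu F^0_z(0)=\frac{\kappa(t^2+|\xi|^2)+2\la\xi,\nu\ra}{2t}.
\ee
Then $\psi(\pi y)=\kappa F_y(x)-\pa_\nu F_y(x)$. So \eqref{eq:H} says that $\pi K\subset P:=\{\psi\ge0\}$. The set $P$ is a closed half space of $\Hy$, and $\psi$ is the hyperbolic sine of the signed distance to $\pa P$. The reflection $\sigma$ in $\pa P$ thus satisfies $\psi\circ\sigma=-\psi$. It fixes $\pa P$ and the ideal point $0$, so $F^0_{\sigma z}(0)=F^0_z(0)$.

Let $\hat o$ be the point of $\{\pi o,\sigma\pi o\}$ that lies in $P$. Then $d_{\Hy}(\pi o,z)\ge d_{\Hy}(\hat o,z)$ for $z\in P$. As in (ii), \eqref{eq:comp} and \eqref{eq:buse} give $G_o\ge\varphi:=F^0_{\hat o}\circ\log_x$. Finally, $\varphi(x)=F_o(x)=G_o(x)$ and
$$
2\kappa F_o(x)-\pa_\nu\varphi(x)-\pa_\nu F_o(x)=|\psi(\pi o)|+\psi(\pi o)\ge0 . \qedhere
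$$
\end{proof}

\section{Energy estimates}

Set
$$
E(u)=\int_M|\nabla u|^2+\frac{n(n-2)}4\int_M|\vec H|^2u^2+a\int_{\pa M}\kappa\,u^2 .
$$
Let $D=M_1\cup M_2$ be the double of $M$. It is a closed manifold with a continuous Riemannian metric. A function $u\in H^1(D)$ is a pair $u_1,u_2\in H^1(M)$ with the same trace, and we put $\E(u)=E(u_1)+E(u_2)$.

For $o\in Y$, let $W_o$ be the function equal to $F_o$ on one sheet of $D$ and to $G_o$ on the other. By Lemma \ref{lem:G}, $W_o$ is positive and Lipschitz on $D$.

\begin{proposition}\label{pro:ground}
For every $o\in Y$, either order of the sheets, and every $u\in H^1(D)$,
\be\label{eq:ground}
\E(u)\ge\frac{n(n-2)}4\int_D\frac{u^2}{W_o^2}+\int_D\big|\nabla u+a\,u\,\nabla\log W_o\big|^2 .
\ee
\end{proposition}

\begin{proof}
Here $\nabla$ and $\Delta$ are taken on $M$, and $\nabla^\perp$ is the normal part of the ambient gradient. If $\varphi$ satisfies \eqref{eq:hess} at a point of $M$, then at that point
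\be\label{eq:lap}
\begin{aligned}
\Delta\varphi&\ge\frac n{2\varphi}\big(1+|\nabla\varphi|^2+|\nabla^\perp\varphi|^2\big)+n\la\vec H,\nabla^\perp\varphi\ra\\
&=\frac n{2\varphi}\big(1+|\nabla\varphi|^2\big)-\frac n2|\vec H|^2\varphi+\frac n{2\varphi}|\varphi\vec H+\nabla^\perp\varphi|^2 .
\end{aligned}
\ee
Let $f$ be the restriction to $M$ of $F_o$ or $G_o$. By Lemma \ref{lem:G}(ii), $f$ is locally semiconvex. So it is twice differentiable almost everywhere, and its distributional Laplacian dominates its pointwise one. At a point of twice differentiability, a lower support $\varphi$ has $\nabla\varphi=\nabla f$ and $\Delta\varphi\le\Delta f$. Hence, in the sense of distributions in the interior of $M$,
\be\label{eq:distr}
\Delta f\ge\frac n{2f}(1+|\nabla f|^2)-\frac n2|\vec H|^2f .
\ee

By density we may assume that $u$ is Lipschitz. Let $\eta=u^2/W_o$, and let $(x,s)$ be Fermi coordinates near $\pa M$. On each sheet we test \eqref{eq:distr} with $\eta\min\{1,s/\tau\}$ and let $\tau\downarrow0$. Since $f$ and $\eta$ are Lipschitz, the derivative of the cutoff contributes to the left side the term
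$$
-\frac1\tau\int_{\{s<\tau\}}\eta\,\pa_sf=-\int_{\pa M}\eta\,\frac{f(x,\tau)-f(x,0)}\tau+o(1).
$$
For $f=F_o$ this tends to $\int_{\pa M}\eta\,\pa_\nu F_o$. For $f=G_o$, Lemma \ref{lem:G}(iii) and Fatou's lemma bound its upper limit by $\int_{\pa M}\eta\,(2\kappa F_o-\pa_\nu F_o)$. Adding the two sheets and writing $\zeta=\nabla\log W_o$, we obtain
$$
\int_D\big(u^2|\zeta|^2-2u\la\nabla u,\zeta\ra\big)+2\int_{\pa M}\kappa u^2\ge\frac n2\int_Du^2\big(W_o^{-2}+|\zeta|^2-|\vec H|^2\big).
$$
Multiply by $a=\frac n2-1$ and add $\int_D|\nabla u|^2$ to both sides. This gives \eqref{eq:ground}.
\end{proof}

Next we construct the test maps. They come from a barycenter in the sense of Douady--Earle \cite{DE}, taken in a glued space. When the barycenter lies on the singular locus, we fold a tripod into the plane, as is done for trees in \cite{IN}.

\begin{proposition}\label{pro:balance}
Let $\mu$ be an absolutely continuous probability measure on $D$, and let $\va>0$. There exist $o\in Y$, an order of the sheets, and a Lipschitz map $\Theta:D\to\Sp^{N+1}\subset\R^{N+2}$ such that
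\be\label{eq:balance}
\int_D\Theta\,\ud\mu=0\qquad\text{and}\qquad|\nabla\Theta|^2\le n\,e^{4\va}\,W_o^{-2}\quad\text{a.e.}
\ee
Moreover, $o$ stays in a compact set independent of $\va$.
\end{proposition}

\begin{proof}
The set $K_\va=\{d_Y(\cdot,K)\le\va\}$ is closed and convex. Its boundary is of class $C^1$, because $d_Y(\cdot,K)$ is $C^1$ with unit gradient outside $K$. Let $G^\va_o$ be defined by \eqref{eq:G} with $K_\va$ in place of $K$. By \eqref{eq:buse},
\be\label{eq:Geps}
F_o\le G^\va_o\le G_o\le e^{2\va}G^\va_o .
\ee
Define functions on $Y$ by
$$
\B_0(o)=\int_D\log F_o\,\ud\mu,\qquad \B_1(o)=\int_{M_1}\log F_o\,\ud\mu+\int_{M_2}\log G^\va_o\,\ud\mu,
$$
and define $\B_2$ as $\B_1$ with the sheets exchanged. All integrands are $1$-Lipschitz in $o$. Also $\B_1,\B_2\ge\B_0$, with equality on $K_\va$.

The function $\B_0$ has compact sublevel sets. Indeed, by \eqref{eq:low}, $\B_0(p,t)\to\infty$ if $t\to\infty$ or $p\to\infty$. Choose $\delta>0$ such that $\mu\{x:d(p,x)<\delta\}\le1/4$ for all $p$. Then for $t\le\delta$,
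$$
\B_0(p,t)\ge\frac14\log\frac t2+\frac34\log\frac{\delta^2}{2t},
$$
which tends to $\infty$ as $t\to0$.

Therefore $\min\{\B_1,\B_2\}$ attains its minimum at some $o$. For any fixed $o_*\in K$ we have $\B_0(o)\le\B_0(o_*)$, which proves the last assertion. We number the sheets so that the minimum equals $\B_1(o)$, and take $W_o=F_o$ on $M_1$.

\medskip

\emph{Case 1: $o\notin K_\va$.} Let $Z$ be the space obtained by gluing two copies of $Y$ along $K_\va$. By Reshetnyak's gluing theorem \cite[Theorem II.11.1]{BH}, $Z$ is CAT$(-1)$, and both copies embed isometrically in it. We regard $o$ and the points near it as points of the first copy. A neighborhood of $o$ in $Z$ is then a Riemannian ball of $Y$. Let $z_t(x)$ be the point $(x,t)$ of the second copy, so that
$$
d_Z(o,z_t(x))=\inf_{y\in K_\va}\big(d_Y(o,y)+d_Y(y,(x,t))\big).
$$
As $t\downarrow0$, the quantity $\frac t2e^{d_Y(y,(x,t))}$ decreases to $F_y(x)$. Exchanging two infima gives
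\be\label{eq:limit}
\lim_{t\to0}\frac t2\,e^{d_Z(o,z_t(x))}=G^\va_o(x).
\ee

Suppose that the geodesics from $o$ to two points $z,z'\in Z$ have initial unit vectors $v,v'\in T_oY$. The CAT$(-1)$ law of cosines implies
\be\label{eq:CAT}
\tfrac12\sinh d_Z(o,z)\,\sinh d_Z(o,z')\,|v-v'|^2\le\cosh d_Z(z,z').
\ee
Let $v_t(x)$ be the initial unit vector of the geodesic to $z_t(x)$. Apply \eqref{eq:CAT} to $z_t(x)$ and $z_{t'}(x')$, multiply by $tt'$, and use \eqref{eq:dist} and \eqref{eq:limit}. Taking $x=x'$, we see that $v_t(x)$ converges to a unit vector $\Psi(x)$ as $t\to0$. For general $x,x'$ we then get
\be\label{eq:lipPsi}
|\Psi(x)-\Psi(x')|^2\le\frac{d(x,x')^2}{G^\va_o(x)\,G^\va_o(x')}.
\ee

Let $x\in\pa M$, and let $y=(p,t)$ tend to $(x,0)$ along a ray in $K$. The distance $d_Z(y,z_t(x))$ stays bounded. The geodesic from $o$ to $y$ lies in the first copy, and its initial vector tends to $\Phi_o(x)$. So \eqref{eq:CAT} gives $\Psi(x)=\Phi_o(x)$. Hence the map $\Theta$ equal to $\Phi_o$ on $M_1$ and to $\Psi$ on $M_2$ is Lipschitz on $D$. It takes values in the unit sphere $\Sp^N\subset\Sp^{N+1}$ of $T_oY$. The gradient bound in \eqref{eq:balance} follows from \eqref{eq:lip}, \eqref{eq:lipPsi} and \eqref{eq:Geps}.

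Fix $0<\rho<d_Y(o,K_\va)$. For small $t$, the point $\exp_o(\rho v_t(x))$ lies on the geodesic from $o$ to $z_t(x)$. The triangle inequality and \eqref{eq:limit} give, for $o'$ near $o$,
$$
\log G^\va_{o'}(x)-\log G^\va_o(x)\le d_Y\big(o',\exp_o(\rho\Psi(x))\big)-\rho .
$$
Take $o'=\exp_o(\lambda v)$, divide by $\lambda$ and let $\lambda\downarrow0$. The right side tends to $-\la\Psi(x),v\ra$. By minimality, \eqref{eq:buse} and Fatou's lemma, $\int_D\la\Theta,v\ra\,\ud\mu\le0$ for every $v\in T_oY$. Thus $\Theta$ has mean zero.

\medskip

\emph{Case 2: $o\in K_\va$.} Now $\B_1(o)=\B_2(o)=\B_0(o)$, so $o$ minimizes both $\B_1$ and $\B_2$. Also $G^\va_o=F_o$, so $W_o\le e^{2\va}F_o$ on $D$. If $o$ is an interior point of $K_\va$, it is a critical point of $\B_0$, and we take $\Theta=\Phi_o$ on both sheets.

Suppose that $o\in\pa K_\va$, with outer unit normal $\nn$. Write $\Phi_o=\Phi'+\phi\,\nn$ with $\Phi'\perp\nn$, and set
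$$
m_1=\int_{M_1}\phi^+\,\ud\mu,\qquad m_2=\int_{M_2}\phi^+\,\ud\mu,\qquad m_3=\int_D\phi^-\,\ud\mu .
$$
If $\la v,\nn\ra<0$, then $\exp_o(\lambda v)\in K_\va$ for small $\lambda>0$. Minimality gives $\int_D\la\Phi_o,v\ra\,\ud\mu\le0$, and by continuity this also holds when $\la v,\nn\ra=0$. Therefore
$$
\int_D\Phi'\,\ud\mu=0\qquad\text{and}\qquad m_3\le m_1+m_2 .
$$
Next let $o_\lambda=\exp_o(\lambda\nn)$. For $\la v,\nn\ra<0$, we use $y=\exp_o(\lambda v)$ as a competitor in the definition of $G^\va_{o_\lambda}$ and find
$$
\limsup_{\lambda\downarrow0}\frac{\log G^\va_{o_\lambda}(x)-\log F_o(x)}\lambda\le|\nn-v|-\la\Phi_o(x),v\ra .
$$
Let $v$ approach vectors orthogonal to $\nn$. The infimum of the right side is then at most
$$
\inf_{\tau\ge0}\big(\sqrt{1+\tau^2}-\tau|\Phi'(x)|\big)=\sqrt{1-|\Phi'(x)|^2}=|\phi(x)|.
$$
Since $\B_1(o_\lambda)\ge\B_1(o)$, Fatou's lemma gives
$$
0\le-\int_{M_1}\phi\,\ud\mu+\int_{M_2}|\phi|\,\ud\mu=-m_1+m_2+m_3 .
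$$
The same argument for $\B_2$ gives $m_2\le m_1+m_3$.

So $m_1,m_2,m_3$ are the side lengths of a possibly degenerate triangle. Choose unit vectors $e_1,e_2,e_3\in\R^2$ with $m_1e_1+m_2e_2+m_3e_3=0$, and define
$$
\Theta=\big(\Phi',\ \phi^+e_i+\phi^-e_3\big)\in\nn^\perp\oplus\R^2\qquad\text{on }M_i,\quad i=1,2.
$$
For $x\in\pa M$, the ray from $o$ to $(x,0)$ lies in $K_\va$, so $\phi(x)\le0$. Hence $\Theta$ is Lipschitz on $D$. It has unit length and mean zero, and $|\nabla\Theta|^2=|\nabla\Phi_o|^2\le nF_o^{-2}$ almost everywhere. This proves \eqref{eq:balance}.
\end{proof}

For $\delta\ge0$ put $\E_\delta(u)=\E(u)+\delta\int_Du^2$, and let
$$
\ell_\delta=\inf\big\{\E_\delta(u):u\in H^1(D),\ \|u\|_{L^{2^*}(D)}=1\big\}.
$$
By \eqref{eq:ground}, $\ell_\delta\ge0$.

\begin{lemma}\label{lem:min}
Suppose that $\ell_\delta$ is attained by $u$. Then $\delta=0$. Moreover, there is $o\in Y$ such that $u$ is a constant multiple of $F_o^{-a}$ on one of the sheets, and
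\be\label{eq:upper}
\E(u)\le\frac{n(n-2)}4\int_D\frac{u^2}{F_o^2}.
\ee
\end{lemma}

\begin{proof}
Let $\ud\mu=|u|^{2^*}\ud v_g$, and let $w$ be Lipschitz on $D$ with $\int_Dw\,\ud\mu=0$. Testing the Euler--Lagrange equation with $uw$ and $uw^2$, we find
$$
\E_\delta\big(u(1+\tau w)\big)=\ell_\delta+\tau^2\Big(\ell_\delta\int_Dw^2\,\ud\mu+\int_Du^2|\nabla w|^2\Big).
$$
On the other hand,
$$
\|u(1+\tau w)\|^2_{L^{2^*}(D)}=1+(2^*-1)\tau^2\int_Dw^2\,\ud\mu+O(\tau^3).
$$
Minimality therefore gives
$$
\frac4{n-2}\,\ell_\delta\int_Dw^2\,\ud\mu\le\int_Du^2|\nabla w|^2 .
$$
Apply this to the components of the map $\Theta$ in Proposition \ref{pro:balance}, and sum. Writing $o_\va$ for the corresponding point, we get
\be\label{eq:second}
\E_\delta(u)=\ell_\delta\le e^{4\va}\,\frac{n(n-2)}4\int_D\frac{u^2}{W_{o_\va}^2}.
\ee
Combining this with \eqref{eq:ground} yields
$$
e^{-4\va}\E_\delta(u)+\int_D|\nabla u+a\,u\,\nabla\log W_{o_\va}|^2\le\E(u).
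$$
Let $\va\to0$ along a sequence for which $o_\va\to o$ and the order of the sheets is fixed. It follows that $\delta=0$, and that $\nabla(uF_o^a)=0$ on one sheet. Since $W_{o_\va}\ge F_{o_\va}$, \eqref{eq:upper} follows from \eqref{eq:second}.
\end{proof}

\begin{proposition}\label{pro:general}
Assume \eqref{eq:H}. Then $\ell_0\ge S^{-1}$, and
\be\label{eq:general}
\|u\|^2_{L^{2^*}(M)}\le2^{2/n}S\,E(u)\qquad\text{for all }u\in H^1(M).
\ee
\end{proposition}

\begin{proof}
If $\ell_0<S^{-1}$, then $\ell_\delta<S^{-1}$ for some $\delta>0$. We show that $\ell_\delta$ is attained, which contradicts Lemma \ref{lem:min}.

A minimizing sequence $u_j$ is bounded in $H^1(D)$. Along a subsequence it converges to some $u$ weakly in $H^1(D)$, almost everywhere, and strongly in $L^2(D)$ and $L^2(\pa M)$. Let $v_j=u_j-u$, and write $\|\cdot\|$ for the norm of $L^{2^*}(D)$. The metric of $D$ is continuous, so a partition of unity gives, for every $\va>0$,
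$$
\|v\|^2\le(S+\va)\int_D|\nabla v|^2+C_\va\int_Dv^2 .
$$
Hence $\int_D|\nabla v_j|^2\ge S^{-1}\|v_j\|^2+o(1)$. By the Br\'ezis--Lieb lemma \cite{BL83}, $\|u\|^{2^*}+\|v_j\|^{2^*}\to1$, and so $\|u\|^2+\|v_j\|^2\ge1+o(1)$. Thus
$$
\ell_\delta=\E_\delta(u)+\int_D|\nabla v_j|^2+o(1)\ge\ell_\delta+(S^{-1}-\ell_\delta)\|v_j\|^2+o(1).
$$
Therefore $\|v_j\|\to0$, and $u$ is a minimizer.

We conclude that $\ell_0\ge S^{-1}$. For the function equal to $u\in H^1(M)$ on both sheets, this reads $2E(u)\ge S^{-1}2^{1-2/n}\|u\|^2_{L^{2^*}(M)}$, which is \eqref{eq:general}.
\end{proof}

\section{Proofs of Theorems \ref{thm:domain} and \ref{thm:sub}}

Theorem \ref{thm:domain} is the case $N=n$ of Theorem \ref{thm:sub}. In this section $X=\R^N$, so $Y=\Hy^{N+1}$, and $\kappa$ is given by \eqref{eq:kappa}.

\medskip

{\bf\noindent Proof of Theorem \ref{thm:sub}.}\quad
\emph{Step 1: the inequality.} For $x\in\pa M$ let
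$$
P_x=\big\{(p,t)\in Y:\ \kappa(x)(t^2+|p-x|^2)+2\la p-x,\nu(x)\ra\ge0\big\},
$$
and let $K=\bigcap_{x\in\pa M}P_x$. Each $P_x$ is a closed half space, so $K$ is closed and convex. By \eqref{eq:kappa}, $\pa M\subset\pa_\infty P_x$ for every $x$. Hence $K$ contains the geodesic joining any two points of $\pa M$, and $\pa M\subset\pa_\infty K$. The second condition in \eqref{eq:H} holds by the definition of $K$; compare \eqref{eq:psi}. Now \eqref{eq:sub} follows from Proposition \ref{pro:general}.

\medskip

\emph{Step 2: conformal invariance.} For $o\in Y$, the map $\Phi_o$ embeds $(\R^N,F_o^{-2}|\ud x|^2)$ isometrically in $\Sp^N\subset\R^{N+1}$. Let $\hat M=\Phi_o(M)$. Denote by $\hat H$ its mean curvature vector in $\Sp^N$, by $\hat\nu$ its conormal, and by $\hat\kappa$ the function \eqref{eq:kappa} of $\hat M\subset\R^{N+1}$.

The quotient in \eqref{eq:kappa} equals $\pa_\nu\log|x-y|^2$, with the derivative taken in $x$. Since \eqref{eq:lip} is now an equality,
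$$
\hat\kappa=\kappa F_o-\pa_\nu F_o .
$$
Also $|\hat H|=|F_o\vec H+\nabla^\perp F_o|$, and \eqref{eq:lap} is an equality for $\varphi=F_o$. An integration by parts gives
\be\label{eq:conf}
E(F_o^{-a})=\frac{n(n-2)}4\int_{\hat M}(1+|\hat H|^2)+a\int_{\pa\hat M}\hat\kappa,\qquad\int_M(F_o^{-a})^{2^*}=|\hat M|.
\ee
If $M$ is a flat ball or a spherical cap, we can choose $o$ so that $\hat M$ is half of a great $n$-sphere. Then $\hat H=0$ and $\hat\kappa=0$, and $F_o^{-a}$ gives equality in \eqref{eq:sub}.

\medskip

\emph{Step 3: rigidity.} Suppose that $u\not\equiv0$ gives equality. After normalization, the function equal to $u$ on both sheets attains $\ell_0=S^{-1}$. By Lemma \ref{lem:min} we may assume that $u=F_o^{-a}$. Then \eqref{eq:upper} reads $E(u)\le\frac{n(n-2)}4|\hat M|$.

The function $u$ is smooth and minimizes the quotient in \eqref{eq:sub}. So it satisfies the natural boundary condition $\pa_\nu u+a\kappa u=0$ almost everywhere, which means $\hat\kappa=0$ almost everywhere. By \eqref{eq:conf}, $\hat H=0$, and equality in \eqref{eq:sub} gives $|\hat M|=|\Sp^n|/2$. Since $\la x,\hat\nu(x)\ra=0$, the vanishing of $\hat\kappa$ and continuity imply
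\be\label{eq:sign}
\la y,\hat\nu(x)\ra\ge0\qquad\text{for all }x,y\in\pa\hat M .
\ee

Fix $y\in\pa\hat M$, and let $\varrho$ be the distance from $y$ in $\Sp^N$. On $\Sp^N\setminus\{y\}$ consider the vector field
$$
V=-f(\varrho)\nabla\varrho,\qquad f(\varrho)=\sin^{1-n}\varrho\int_\varrho^\pi\sin^{n-1}s\,\ud s .
$$
From $\nabla^2\varrho=\cot\varrho\,(g_{\Sp^N}-\ud\varrho^2)$ we compute
$$
\operatorname{div}_{\hat M}V=1-(1+nf\cot\varrho)\,|\nabla^\perp\varrho|^2 .
$$
Here $1+nf\cot\varrho>0$ on $(0,\pi)$, because its product with $\sin^n\varrho$ is strictly decreasing and vanishes at $\pi$. By \eqref{eq:sign}, $\la V,\hat\nu\ra=f\la y,\hat\nu\ra/\sin\varrho\ge0$ on $\pa\hat M$. Apply the divergence theorem on the minimal submanifold $\hat M$ with a small ball around $y$ removed. As the radius tends to zero, the flux through the small half sphere tends to $|\Sp^n|/2$. Thus
$$
|\hat M|=\frac{|\Sp^n|}2+\int_{\pa\hat M}\la V,\hat\nu\ra+\int_{\hat M}(1+nf\cot\varrho)\,|\nabla^\perp\varrho|^2 .
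$$
Both integrals must vanish, for every $y\in\pa\hat M$.

Let $L\subset\R^{N+1}$ be the linear span of $\pa\hat M$, so that $\dim L\ge n$. We have shown that
$$
L\subset\R x\oplus T_x\hat M\quad\text{for }x\in\hat M,\qquad L\perp\hat\nu(x)\quad\text{for }x\in\pa\hat M .
$$
Differentiating the first relation shows that the second fundamental form of $\hat M$ annihilates the projection of $L$ to $T_x\hat M$. This projection has dimension at least $n-1$, and $\hat H=0$. Hence $\hat M$ is totally geodesic and lies in a great $n$-sphere. By the second relation, $\pa\hat M$ is an equator of that sphere. So $\hat M$ is a hemisphere, and $M=\Phi_o^{-1}(\hat M)$ is a flat ball or a spherical cap. \qed

\medskip

{\bf\noindent Proof of Corollary \ref{cor:second}.}\quad
The upper bound follows from \eqref{eq:main}. For the lower bound we use the usual test functions. Let $h_0=h_g(x_0)=\max h_g>0$. Let $B$ be the ball of radius $1/h_0$ that is tangent to $\pa\Omega$ at $x_0$ and has the same outer normal there. For small $t$ let $U_t=F_{(p,t)}^{-a}$, where $p$ is on the normal line at $x_0$, $|p-x_0|=O(t^2)$, and $(p,t)$ lies on the Euclidean hemisphere over $\pa B$. By Step 2, $U_t$ gives equality in \eqref{eq:main} on $B$.

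The integral $b_t=\int_{\pa B}U_t^2$ is of order $t$ if $n\ge4$, and of order $t|\log t|$ if $n=3$. Moreover $\int_{\pa\Omega}U_t^2=(1+o(1))b_t$. Near $x_0$, the boundaries $\pa\Omega$ and $\pa B$ are graphs that differ by a trace-free quadratic form plus $O(|x'|^3)$. By rotational symmetry the quadratic form contributes nothing to first order. Hence the integrals of $|\nabla U_t|^2$ and of $U_t^{2^*}$ over $\Omega$ differ from those over $B$ by
$$
O\Big(t^{n-2}+\int_{\{x'\in\R^{n-1}:\,|x'|<1\}}\frac{t^{n-2}\,\ud x'}{(t+|x'|)^{2n-5}}\Big)=o(b_t).
$$
The inequality with constant $\beta(\Omega)$ then gives $(\beta(\Omega)-h_0)\,b_t\ge o(b_t)$, so $\beta(\Omega)\ge h_0$.

If $\Omega$ is convex, Blaschke's rolling theorem \cite{BS} says that $1/r(\Omega)$ is the maximum of all principal curvatures of $\pa\Omega$. This maximum is at most $(n-1)h_0$, and it equals $h_0$ if it is attained at an umbilic point. \qed

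\section{Proof of Theorem \ref{thm:CH}}

We verify \eqref{eq:H} for $M=\overline\Omega$ and $\kappa\equiv1/r$. Let
$$
\delta(p)=d(p,X\setminus\Omega),\qquad T=r^2-\big((r-\delta)^+\big)^2 .
$$

\begin{lemma}\label{lem:T}
For every unit speed geodesic $\gamma$ of $X$, the function $s\mapsto T(\gamma(s))+s^2$ is convex.
\end{lemma}

\begin{proof}
Since $T$ is continuous, it suffices to find at each $p\in X$ a smooth local lower support for $T$ whose Hessian at $p$ is at least $-2g_X$. If $\delta(p)=0$, take the function $0$. If $\delta(p)\ge r$, take $r^2-d(p,\cdot)^2$.

By the interior ball condition, the inward normal geodesics realize the distance to $\pa\Omega$ up to length $r$. So $\delta$ is smooth on $\{0<\delta<r\}$. Along these geodesics, the shape operator $\mathcal S=-\nabla^2\delta$ of the level sets satisfies the Riccati equation. Since the curvature is nonpositive, this gives $\mathcal S'\le\mathcal S^2$. As $\mathcal S\le1/r$ on $\pa\Omega$, we get $\mathcal S\le1/(r-\delta)$. Therefore, on $\{0<\delta<r\}$,
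$$
\nabla^2T=2(r-\delta)\nabla^2\delta-2\,\ud\delta\otimes\ud\delta\ge-2g_X . \qedhere
$$
\end{proof}

{\bf\noindent Proof of Theorem \ref{thm:CH}.}\quad
Let $K=\{(p,t)\in Y:\ t^2\ge T(p)\}$. A nonvertical geodesic of $Y$ is a semicircle $t^2+(s-s_0)^2=\rho^2$ over a geodesic $\gamma(s)$ of $X$. Along it,
$$
T-t^2=T(\gamma(s))+(s-s_0)^2-\rho^2,
$$
which is convex in $s$ by Lemma \ref{lem:T}. Vertical segments with endpoints in $K$ clearly lie in $K$. Hence $K$ is closed and convex. Since $T=0$ on $\pa\Omega$, we have $\pa\Omega\subset\pa_\infty K$.

Let $x\in\pa\Omega$, and let $\gamma(s)=\exp_x(sv)$ with $|v|=1$. The convex function $T(\gamma(s))+s^2$ vanishes at $s=0$, and its right derivative there is $2r\la v,\nu\ra^-\ge-2r\la v,\nu\ra$. So for every $y=(p,t)\in K$,
$$
t^2+d(p,x)^2\ge T(p)+d(p,x)^2\ge-2r\la\log_xp,\nu(x)\ra .
$$
Dividing by $2rt$ gives $\pa_\nu F_y(x)\le F_y(x)/r$. Thus \eqref{eq:H} holds, and the theorem follows from Proposition \ref{pro:general}. \qed

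\end{document}
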